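\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\G}{\mathcal{G}}

\title[Local asymptotic properties for a jump-type CIR process: a short proof]{A short proof of the local asymptotic properties for the growth rate of a jump-type CIR process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a Cox-Ingersoll-Ross process with subordinator jumps and an unknown growth rate. Ben Alaya, Kebaier, Pap and Tran proved that this model is locally asymptotically normal, quadratic or mixed normal according as the process is subcritical, critical or supercritical. For high-frequency observations, their proof relies on Malliavin calculus and on a case analysis of the jumps. We give an elementary proof for the three cases at once. A clipped increment of the process recovers the Brownian increment, and Jensen's inequality, applied under two measures, compares the discrete likelihood with the continuous one. The L\'evy measure needs only a first moment. No Feller-type condition is needed, and the sampling step may tend to zero at any speed compatible with a growing horizon.
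\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a standard Brownian motion and let $J$ be an independent driftless subordinator with L\'evy measure $m$, both defined on a complete probability space. The jump-type Cox-Ingersoll-Ross (CIR) process is the solution of
\begin{equation}\label{sde}
dY_t=(a-bY_t)\,dt+\sigma\sqrt{Y_t}\,dW_t+dJ_t,\qquad Y_0=y_0.
\end{equation}
The constants $y_0\geq0$, $a\geq0$, $\sigma>0$ and the measure $m$ are known, and the growth rate $b\in\R$ is unknown. Our standing assumption is
\begin{itemize}
\item[\bf(A1)] \quad $\int_0^\infty z\,m(dz)<\infty$,
\end{itemize}
and we put $\bar a:=a+\int_0^\infty z\,m(dz)=a+\E[J_1]$. We write $\P^b$ for the law of $Y$ and $\E^b$ for expectations when the growth rate is $b$. The symbol $\E^b_x$ indicates that $Y$ starts from $x$ instead of $y_0$.

\begin{proposition}[{\cite[Propositions 2.1 and 2.2]{BBKP}}]\label{exist}
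For every $b\in\R$ and every initial value $x\geq0$, equation \eqref{sde} has a pathwise unique nonnegative strong solution. This solution is a time-homogeneous Markov process, and
\begin{equation}\label{mean}
\E^b_x[Y_t]=xe^{-bt}+\bar a\int_0^te^{-bs}ds.
\end{equation}
\end{proposition}

The cases $b>0$, $b=0$ and $b<0$ are called subcritical, critical and supercritical. They lead to local asymptotic normality (LAN), quadraticity (LAQ) and mixed normality (LAMN), respectively. We refer to Le Cam and Yang \cite{LY00} for these notions.

For continuous observations, the likelihood of \eqref{sde} and the long-time behavior of $Y$ were found by Barczy, Ben Alaya, Kebaier and Pap \cite{BBKP}. For discrete observations the likelihood is not explicit. Gobet \cite{G01,G02} dealt with this problem for elliptic diffusions by Malliavin calculus. His method was extended to jump diffusions in \cite{KNT} and to the CIR diffusion in \cite{BKT}, while Ogihara and Uehara \cite{OU} work with approximations of the transition density. For the model \eqref{sde}, the three local asymptotic properties are due to Ben Alaya, Kebaier, Pap and Tran \cite{BKPT}. In the discrete case they prove that the transition density is smooth in $b$, represent the score by a Skorohod integral, bound negative moments of the flow and of its derivative, and then condition on the number of large jumps.

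Another approach is to approximate the continuous likelihood by a function of the data. The principle goes back to Davies \cite{D} and Le Cam and Yang \cite{LY88}. Becheri, Drost and Werker \cite{BDW} applied it to stationary jump diffusions, under a condition on the sampling step and with a volatility bounded away from zero (see \cite[Appendix B]{N}). The work closest to ours in method is that of Ning \cite{N} on the ergodic CIR diffusion, continued by Ning and Shimizu \cite{NS} for CKLS diffusions. There the increments are centered at their conditional means, which makes the errors orthogonal, and LAN is transferred by uniform integrability. These two papers treat neither jumps nor non-ergodic cases. For \eqref{sde}, centered increments do not suffice: they retain the compensated subordinator, which is not negligible against the score when $b>0$.

The aim of this paper is a short proof of the theorems of \cite{BKPT} along the second approach. We sum orthogonal errors as in \cite{N}, and we use two further observations.

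The first one removes the jumps. Over a step of length $\Delta$, the subordinator has mean of order $\Delta$. If the observed increment is clipped at a level $c$, the jumps therefore contribute only $O(c\Delta)$ in mean square, whatever their number and size. The Brownian increment is almost unaffected as long as $c\gg\sqrt\Delta$. Truncating increments is a familiar device in drift estimation, see Mai \cite{M} and Gloter, Loukianova and Mai \cite{GLM}. Amorino and Gloter \cite{AG} combined it with exact centering to avoid conditions on the step.

The second one compares the likelihoods. By Jensen's inequality, the discrete log-likelihood ratio lies between the conditional expectations of the continuous one under the two competing parameters. This is a conditional form of the Gibbs-Bogoliubov inequality, and two-sided bounds of this kind are well known for marginal likelihoods \cite{GGA}. Our approximation of the score is uniform in the local parameter, so both bounds are close to the continuous log-likelihood ratio. No uniform integrability or contiguity argument is needed, and we obtain a rate.

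No result of \cite{BKPT} is used. Apart from textbook facts, we quote only Proposition \ref{exist}, Lemma \ref{RN}, Proposition \ref{limits} and the martingale central limit theorem. All four are also inputs of \cite{BKPT}, and none concerns discrete sampling.

Section \ref{results} states the results, and Section \ref{proofs} derives them from one lemma on negligible terms. Section \ref{technical} gives the two estimates behind that lemma, which is proved in Section \ref{negligible}. Appendix \ref{appA} proves the two estimates, and Appendix \ref{appB} recalls the central limit theorem.

\section{Main results}\label{results}

Fix the true value $b_0\in\R$. The rate of convergence over a horizon $T>0$ is
\[
\varphi_T:=T^{-1/2}\ \text{ if } b_0>0,\qquad \varphi_T:=T^{-1}\ \text{ if } b_0=0,\qquad \varphi_T:=e^{b_0T/2}\ \text{ if } b_0<0.
\]
Unless stated otherwise, convergences and the symbol $O_{\P}$ refer to $\P^{b_0}$.

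\subsection{Continuous observations}

Let $\P^b_T$ be the law of $(Y_t)_{t\leq T}$. Since $J_t$ is the sum of the jumps of $Y$ up to time $t$,
\begin{equation}\label{M}
M^b_t:=\frac1\sigma\Big(Y_t-Y_0-at+b\int_0^tY_s\,ds-J_t\Big)
\end{equation}
is a functional of the path of $Y$. When the growth rate is $b$, it equals the square integrable martingale $\int_0^t\sqrt{Y_s}\,dW_s$.

\begin{lemma}[{\cite[Proposition 4.1]{BBKP}}]\label{RN}
For $b,b'\in\R$ and $T>0$, the laws $\P^{b}_T$ and $\P^{b'}_T$ are equivalent, with
\[
\log\frac{d\P^{b'}_T}{d\P^b_T}=-\frac{b'-b}{\sigma}M^b_T-\frac{(b'-b)^2}{2\sigma^2}\int_0^TY_s\,ds.
\]
\end{lemma}

Set
\[
U^b_T:=-\frac{\varphi_T}{\sigma}M^b_T,\qquad U_T:=U_T^{b_0},\qquad I_T:=\frac{\varphi_T^2}{\sigma^2}\int_0^TY_s\,ds.
\]
By Lemma \ref{RN} and \eqref{M}, for every $u\in\R$,
\begin{equation}\label{quad}
\Lambda_T(u):=\log\frac{d\P_T^{b_0+\varphi_Tu}}{d\P_T^{b_0}}=uU_T-\frac{u^2}{2}I_T,\qquad U_T^{b_0+\varphi_Tu}=U_T-uI_T.
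\end{equation}

\begin{proposition}[{\cite[Theorems 5.1, 6.1 and 7.1]{BBKP}}]\label{limits}
Let $T\to\infty$.
\begin{enumerate}
\item[(i)] If $b_0>0$, then $T^{-1}\int_0^TY_s\,ds\to\bar a/b_0$ in probability.
\item[(ii)] If $b_0=0$, then $\big(T^{-1}Y_T,\,T^{-2}\int_0^TY_s\,ds\big)\to\big(\mathcal Y_1,\int_0^1\mathcal Y_s\,ds\big)$ in law, where, for a standard Brownian motion $\mathcal W$,
\begin{equation}\label{limitcir}
d\mathcal Y_t=\bar a\,dt+\sigma\sqrt{\mathcal Y_t}\,d\mathcal W_t,\qquad\mathcal Y_0=0.
\end{equation}
\item[(iii)] If $b_0<0$, then $e^{b_0T}\int_0^TY_s\,ds\to-\mathcal V/b_0$ almost surely. The random variable $\mathcal V\geq0$ is almost surely positive if $a>0$. For $v\leq0$,
\[
\E[e^{v\mathcal V}]=\Big(1+\frac{\sigma^2v}{2b_0}\Big)^{-2a/\sigma^2}\exp\Big\{y_0\chi_v(0)+\int_0^\infty\!\!\int_0^\infty\big(e^{z\chi_v(s)}-1\big)\,m(dz)\,ds\Big\},
\]
where $\chi_v(s):=ve^{b_0s}\big/\big(1+\frac{\sigma^2v}{2b_0}e^{b_0s}\big)$.
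\end{enumerate}
\end{proposition}

The next statement gathers \cite[Theorems 2.4, 2.6 and 2.8]{BKPT}.

\begin{theorem}\label{cont}
In each of the following cases, $(U_T,I_T)\to(U(b_0),I(b_0))$ in law as $T\to\infty$.
\begin{enumerate}
\item[(i)] \emph{Subcritical case.} If $b_0>0$ and $\bar a>0$, then LAN holds at $b_0$ with rate $\varphi_T$, where
\[
I(b_0)=\frac{\bar a}{\sigma^2b_0},\qquad U(b_0)\sim\mathcal N(0,I(b_0)).
\]
\item[(ii)] \emph{Critical case.} If $b_0=0$ and $y_0+a>0$, then LAQ holds at $0$ with rate $\varphi_T$, where
\[
I(0)=\frac1{\sigma^2}\int_0^1\mathcal Y_s\,ds,\qquad U(0)=\frac{\bar a-\mathcal Y_1}{\sigma^2}=-\frac1\sigma\int_0^1\sqrt{\mathcal Y_s}\,d\mathcal W_s,
\]
and $\E\big[e^{uU(0)-u^2I(0)/2}\big]=1$ for all $u\in\R$. Here $I(0)>0$ almost surely, except in the degenerate case $\bar a=0$.
\item[(iii)] \emph{Supercritical case.} If $b_0<0$ and $a>0$, then LAMN holds at $b_0$ with rate $\varphi_T$, where
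\[
I(b_0)=-\frac{\mathcal V}{\sigma^2b_0},\qquad U(b_0)=\sqrt{I(b_0)}\,Z,
\]
and $Z$ is standard normal and independent of $\mathcal V$.
\end{enumerate}
\end{theorem}

\subsection{Discrete observations}

We now observe $Y$ at the times $t_k=k\Delta_n$, $0\leq k\leq n$, and assume only that
\[
\Delta_n\to0\qquad\text{and}\qquad t_n=n\Delta_n\to\infty.
\]
Let $\G_n:=\sigma(Y_{t_0},\dots,Y_{t_n})$, and let $\Q^b_n$ be the law of the sample. We abbreviate $\varphi:=\varphi_{t_n}$. The object of study is
\[
\lambda_n(u):=\log\frac{d\Q_n^{b_0+\varphi u}}{d\Q_n^{b_0}}(Y_{t_0},\dots,Y_{t_n}).
\]
Define
\[
g^b(x,y):=\E^b_x\big[\sqrt x\,W_{\Delta_n}\,\big|\,Y_{\Delta_n}=y\big].
\]
The law of $(Y_{\Delta_n},W_{\Delta_n})$ is a Borel kernel in $(b,x)$, so by disintegration $g^b(x,y)$ has a version that is jointly Borel in $(b,x,y)$. We fix any such version and introduce the $\G_n$-measurable variables
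\[
S_n^b:=-\frac{\varphi}{\sigma}\sum_{k=0}^{n-1}g^b(Y_{t_k},Y_{t_{k+1}}),\qquad T_n:=\frac{\varphi^2\Delta_n}{\sigma^2}\sum_{k=0}^{n-1}Y_{t_k}.
\]

The results of \cite{BKPT} are stated with $T_n$ and with another $\G_n$-measurable variable, namely
\[
V_n:=-\frac{\varphi}{\sigma^2}\sum_{k=0}^{n-1}\Big(Y_{t_{k+1}}-Y_{t_k}-(a-b_0Y_{t_k})\Delta_n-\int_0^1r^{b(\ell)}(Y_{t_k},Y_{t_{k+1}})\,d\ell\Big).
\]
Here $b(\ell):=b_0+\ell\varphi u$, and $r^b(x,y):=y-x-(a-bx)\Delta_n-\sigma g^b(x,y)$ is the conditional mean of the error of one Euler step, given its endpoints. Substituting $r^b$ gives
\begin{equation}\label{Vn}
V_n=\frac u2\,T_n+\int_0^1S_n^{b(\ell)}d\ell.
\end{equation}
Note that $V_n$ depends on $u$, whereas $S_n^{b_0}$ does not. We prove the results for both.

\begin{proposition}\label{expansion}
For every $b_0\in\R$ and every bounded real sequence $u=u_n$,
\[
\lambda_n(u)=uV_n-\frac{u^2}{2}T_n+O_{\P}\big(\Delta_n^{1/6}\big).
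\]
The same expansion holds with $S_n^{b_0}$ in place of $V_n$.
\end{proposition}

\begin{theorem}\label{disc}
In each of the cases \textup{(i)--(iii)} of Theorem \ref{cont}, both $(V_n,T_n)$ and $(S_n^{b_0},T_n)$ converge in law to $(U(b_0),I(b_0))$. Hence the discretely observed model has, at $b_0$ and with the same limits as in Theorem \ref{cont},
\begin{enumerate}
\item[(i)] the LAN property with rate $(n\Delta_n)^{-1/2}$ in the subcritical case;
\item[(ii)] the LAQ property with rate $(n\Delta_n)^{-1}$ in the critical case;
\item[(iii)] the LAMN property with rate $e^{b_0n\Delta_n/2}$ in the supercritical case.
\end{enumerate}
\end{theorem}

\begin{remark}
These two statements contain \cite[Proposition 2.9 and Theorems 2.10--2.12]{BKPT}. Those theorems assume in addition that $\int_1^\infty z^pm(dz)<\infty$ for all $p>1$ and that $a/\sigma^2>(15+\sqrt{185})/4$. They also require $n\Delta_n^\delta\to0$ for some $\delta>1$ when $b_0=0$, and $\Delta_n^{2-\varepsilon}e^{-b_0n\Delta_n}\to0$ for some $\varepsilon>0$ when $b_0<0$. The last condition forces $n\Delta_n=O(\log n)$.
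\end{remark}

\begin{example}
Theorem \ref{disc} covers $m(dz)=z^{-5/2}{\bf 1}_{\{z>1\}}dz$, for which $J_1$ has infinite variance. In all three cases one may take any $a>0$ and $\Delta_n=1/\log(n+1)$.
\end{example}

\section{Proof of main results}\label{proofs}

\subsection{Proof of Theorem \ref{cont}}

This short argument is the same as in \cite{BKPT}, and we include it for completeness.

\begin{proof}
In cases (i) and (iii), Proposition \ref{limits} gives $I_T\to I(b_0)>0$ in probability. Since $\langle M^{b_0}\rangle_T=\int_0^TY_s\,ds$, the joint convergence follows from Lemma \ref{CLT}, applied to $-M^{b_0}$ with $q(T)=\varphi_T/\sigma$.

In case (ii), $U_T=(y_0+aT+J_T-Y_T)/(\sigma^2T)$, and $(aT+J_T)/T\to\bar a$ by the law of large numbers. Proposition \ref{limits} (ii) and Slutsky's lemma give the joint convergence. Next, apply Lemma \ref{RN} on $[0,1]$, with $b=0$ and $b'=u$, to the model in which $(y_0,a,m)$ is replaced by $(0,\bar a,0)$. It shows that $e^{uU(0)-u^2I(0)/2}$ is a probability density, so its mean is one. Finally, on $\{I(0)=0\}$ both $\mathcal Y_1$ and the stochastic integral in \eqref{limitcir} vanish, which is impossible if $\bar a>0$.

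The required expansion of the log-likelihood ratio is \eqref{quad} in all three cases.
\end{proof}

\subsection{Proof of Proposition \ref{expansion} and Theorem \ref{disc}}

From now on we write $U^b$, $U$ and $I$ for $U^b_{t_n}$, $U_{t_n}$ and $I_{t_n}$. The next lemma, proved in Section \ref{negligible}, says that each discrete quantity is close to its continuous counterpart.

\begin{lemma}\label{small}
For every $b_0\in\R$ and every bounded real sequence $u=u_n$, the four differences
\[
T_n-I,\qquad S_n^{b_0}-U,\qquad \lambda_n(u)-\Lambda_{t_n}(u),\qquad V_n-U
\]
are $O_{\P}(\Delta_n^{1/6})$.
\end{lemma}

Inserting these estimates into \eqref{quad} gives Proposition \ref{expansion}. By Slutsky's lemma, they also show that $(V_n,T_n)$ and $(S_n^{b_0},T_n)$ have the same limit in law as $(U,I)$. Theorem \ref{disc} then follows from Theorem \ref{cont}. \qed

\section{Technical results}\label{technical}

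The letter $C$ stands for constants that may depend on $y_0,a,\sigma,m,b_0$ and on the bound $R$ below, but not on $n$, $k$, $x$ or $b$.

The first estimate concerns a single step. Its bounds are linear in $x$, which is why the mean \eqref{mean} is the only moment of $Y$ that we need.

\begin{lemma}\label{step}
Let $R>0$ and $\Delta:=\Delta_n\leq1$. For all $|b|\leq R$ and $x\geq0$,
\begin{align}
\E^b_x|Y_s-x|&\leq C(1+x)\Delta^{1/2},\qquad 0\leq s\leq\Delta,\label{incr}\\
\E^b_x\big[\big(M^b_\Delta-g^b(x,Y_\Delta)\big)^2\big]&\leq C(1+x)\Delta^{4/3}.\label{onestep}
\end{align}
\end{lemma}

Summing over the steps gives the second estimate, which is uniform in the local parameter.

\begin{lemma}\label{sum}
Let $R>0$. For all large $n$ and all $b$ with $|b-b_0|\leq R\varphi$,
\[
\E^b[I]\leq C,\qquad \E^b|T_n-I|\leq C\Delta_n^{1/2},\qquad \E^b\big[(S_n^b-U^b)^2\big]\leq C\Delta_n^{1/3}.
\]
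\end{lemma}

\section{Proof of negligible contributions}\label{negligible}

\begin{proof}[Proof of Lemma \ref{small}]
Choose $R>\sup_n|u_n|$, so that Lemma \ref{sum} applies to $b(\ell)$ for all $\ell\in[0,1]$. With $b=b_0$, that lemma settles the first two differences. For the other two, write $\Lambda:=\Lambda_{t_n}(u)$ and $\lambda:=\lambda_n(u)$. Since the laws $\P^b_{t_n}$ are equivalent, ``almost surely'' has the same meaning for all $b$.

\smallskip
\emph{Step 1: a common lower bound for the measures.} As $I\geq0$, formula \eqref{quad} gives $\Lambda_{t_n}(\ell u)\geq\ell\Lambda\geq\min(0,\Lambda)$ for $\ell\in[0,1]$. Thus every functional $X$ of the path on $[0,t_n]$ satisfies
\begin{equation}\label{norm}
\|X\|:=\E^{b_0}\big[\min(1,e^{\Lambda})\,|X|\big]\leq\E^{b(\ell)}|X|,\qquad \ell\in[0,1].
\end{equation}
Moreover $\E^{b_0}|\Lambda|\leq C$, because $\E^{b_0}[U^2]=\E^{b_0}[I]\leq C$. For $K>1$ and $\delta>0$, we split according to whether $e^\Lambda<1/K$ and use Markov's inequality twice:
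\[
\P^{b_0}\big(|X|>K^2\delta\big)\leq\frac{C}{\log K}+\frac{\|X\|}{K\delta}.
\]
It therefore suffices to bound $\|\lambda-\Lambda\|$ and $\|V_n-U\|$ by $C\Delta_n^{1/6}$.

\smallskip
\emph{Step 2: the log-likelihood ratio.} Put $b_1:=b(1)$. By \eqref{quad},
\[
\Lambda=uU^{b_0}-\frac{u^2}2I=uU^{b_1}+\frac{u^2}2I,
\]
so $\Lambda$ is integrable under $\P^{b_0}$ and $\P^{b_1}$. Consider the $\G_n$-measurable variables
\[
L_0:=uS_n^{b_0}-\frac{u^2}2T_n,\qquad L_1:=uS_n^{b_1}+\frac{u^2}2T_n.
\]
Conditional expectation is a contraction of $L^1$ and fixes $L_i$. Hence Lemma \ref{sum} yields
\begin{equation}\label{proj}
\E^{b_i}\big|\E^{b_i}[\Lambda\,|\,\G_n]-\Lambda\big|\leq2\,\E^{b_i}|\Lambda-L_i|\leq C\Delta_n^{1/6},\qquad i=0,1.
\end{equation}
Restricting the two measures to $\G_n$ gives $e^{\lambda}=\E^{b_0}[e^{\Lambda}\,|\,\G_n]$ and $e^{-\lambda}=\E^{b_1}[e^{-\Lambda}\,|\,\G_n]$. Jensen's inequality, applied to each identity, shows that almost surely
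\[
\E^{b_0}[\Lambda\,|\,\G_n]\ \leq\ \lambda\ \leq\ \E^{b_1}[\Lambda\,|\,\G_n].
\]
Consequently, by \eqref{norm} and \eqref{proj},
\[
\|\lambda-\Lambda\|\leq\sum_{i=0,1}\big\|\E^{b_i}[\Lambda\,|\,\G_n]-\Lambda\big\|\leq C\Delta_n^{1/6}.
\]

\smallskip
\emph{Step 3: the variable $V_n$.} By \eqref{norm}, $\|g^{b(\ell)}(Y_{t_k},Y_{t_{k+1}})\|\leq(\Delta_n\E^{b(\ell)}[Y_{t_k}])^{1/2}$, which is bounded in $\ell$. So the integrals defining $V_n$ converge absolutely, almost surely. From \eqref{quad} we have $U=\frac u2I+\int_0^1U^{b(\ell)}d\ell$. We subtract this from \eqref{Vn} and use Tonelli's theorem, \eqref{norm} and Lemma \ref{sum}:
\[
\|V_n-U\|\leq\frac{|u|}2\,\E^{b_0}|T_n-I|+\int_0^1\E^{b(\ell)}\big|S_n^{b(\ell)}-U^{b(\ell)}\big|\,d\ell\leq C\Delta_n^{1/6}.\qedhere
\]
\end{proof}

\appendix

\section{Proof of technical results}\label{appA}

\subsection{Proof of Lemma \ref{step}}

\begin{proof}
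Write $\E$ for $\E^b_x$. By \eqref{mean}, $\E[Y_s]\leq C(1+x)$ for $s\leq1$. Equation \eqref{sde} and It\^o's isometry then give
\[
\E|Y_s-x|\leq\bar as+C(1+x)s+C\sqrt{(1+x)s},
\]
which proves \eqref{incr}.

Let $G:=\sqrt x\,W_\Delta$ and $\beta\in\{0,b\}$. Since $(p-q)^2\leq|p^2-q^2|$ for $p,q\geq0$, It\^o's isometry and \eqref{incr} give
\begin{equation}\label{freeze}
\E\Big[\Big(\int_0^\Delta e^{\beta s}\sqrt{Y_s}\,dW_s-G\Big)^2\Big]\leq\int_0^\Delta\E\big|e^{2\beta s}Y_s-x\big|\,ds\leq C(1+x)\Delta^{3/2}.
\end{equation}
The case $\beta=0$ allows us to replace $M^b_\Delta$ by $G$ in \eqref{onestep}. Now $g^b(x,Y_\Delta)=\E[G\,|\,Y_\Delta]$ is the best approximation of $G$ in $L^2$ by a function of $Y_\Delta$. It is therefore enough to find one function $\xi$ of $Y_\Delta$ with $\E[(\xi-G)^2]\leq C(1+x)\Delta^{4/3}$.

Integration by parts in \eqref{sde} gives $(e^{b\Delta}Y_\Delta-x)/\sigma=G+A+\rho$, where
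\[
A:=\frac1\sigma\int_0^\Delta e^{bs}(a\,ds+dJ_s)\geq0,\qquad \rho:=\int_0^\Delta e^{bs}\sqrt{Y_s}\,dW_s-G.
\]
We have $\E[A]\leq C\Delta$ by {\bf(A1)}, and $\E[\rho^2]\leq C(1+x)\Delta^{3/2}$ by \eqref{freeze}. For $c>0$, let $\psi(y):=\max(-c,\min(y,c))$ and take
\[
\xi:=\psi\Big(\frac{e^{b\Delta}Y_\Delta-x}{\sigma}\Big)=\psi(G+A+\rho).
\]
The function $\psi$ is $1$-Lipschitz, is bounded by $c$, and is the identity on $[-c,c]$. Hence
\begin{gather*}
|\xi-\psi(G+A)|\leq|\rho|,\qquad |\psi(G+A)-\psi(G)|\leq\min(A,2c)\leq\sqrt{2cA},\\
|\psi(G)-G|\leq|G|\,{\bf 1}_{\{|G|>c\}}\leq G^2/c.
\end{gather*}
Adding these three bounds and using $\E[G^4]=3x^2\Delta^2$, we obtain
\[
\E\big[(\xi-G)^2\big]\leq C\Big((1+x)\Delta^{3/2}+c\Delta+\frac{x^2\Delta^2}{c^2}\Big).
\]
For $c=\sqrt{1+x}\,\Delta^{1/3}$, the right-hand side is at most $C(1+x)\Delta^{4/3}$.
\end{proof}

\subsection{Proof of Lemma \ref{sum}}

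\begin{proof}
We first check that, for large $n$,
\begin{equation}\label{total}
\Sigma_n:=\varphi^2\Delta_n\sum_{k=0}^{n-1}\big(1+\E^b[Y_{t_k}]\big)\leq C.
\end{equation}
If $b_0>0$, then $b\geq b_0/2$ for large $n$. So $\E^b[Y_t]\leq C$ by \eqref{mean}, and $\Sigma_n\leq C\varphi^2t_n=C$. If $b_0\leq0$, then $|b-b_0|t_n\leq R\varphi t_n\leq C$, and \eqref{mean} gives $\E^b[Y_t]\leq C\,\E^{b_0}[Y_t]$ for $t\leq t_n$. For $b_0=0$ this yields $\Sigma_n\leq C\varphi^2t_n(1+t_n)\leq C$. For $b_0<0$ it yields
\[
\Sigma_n\leq C\varphi^2\Delta_n\sum_{k=0}^{n-1}e^{-b_0t_k}\leq Ce^{b_0t_n}\int_0^{t_n}e^{-b_0t}dt\leq C.
\]

For large $n$ we have $|b|\leq|b_0|+1$ and $\Delta_n\leq1$, so Lemma \ref{step} applies. By the Markov property and \eqref{incr},
\[
\E^b|T_n-I|\leq\frac{\varphi^2}{\sigma^2}\sum_{k=0}^{n-1}\int_{t_k}^{t_{k+1}}\E^b|Y_s-Y_{t_k}|\,ds\leq C\Sigma_n\Delta_n^{1/2}.
\]
Together with $\E^b[T_n]\leq\Sigma_n/\sigma^2$ and \eqref{total}, this proves the first two bounds.

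For the third, put $e_k:=M^b_{t_{k+1}}-M^b_{t_k}-g^b(Y_{t_k},Y_{t_{k+1}})$, so that $S_n^b-U^b=\frac\varphi\sigma\sum_{k=0}^{n-1}e_k$. By \eqref{M}, $e_k$ is the functional $e_0$ evaluated on the path shifted by $t_k$. For every $x\geq0$,
\[
\E^b_x[e_0]=\E^b_x[M^b_{\Delta_n}]-\sqrt x\,\E^b_x[W_{\Delta_n}]=0.
\]
By the Markov property, the $e_k$ are therefore martingale differences under $\P^b$. Using \eqref{onestep} and \eqref{total}, we conclude that
\[
\E^b\big[(S_n^b-U^b)^2\big]=\frac{\varphi^2}{\sigma^2}\sum_{k=0}^{n-1}\E^b[e_k^2]\leq C\Sigma_n\Delta_n^{1/3}\leq C\Delta_n^{1/3}.\qedhere
\]
\end{proof}

\section{Useful results}\label{appB}

The proof of Theorem \ref{cont} uses the following one-dimensional form of the central limit theorem for continuous martingales.

\begin{lemma}[{\cite[Theorem 4.1]{Z}}]\label{CLT}
Let $M$ be a continuous square integrable martingale with $M_0=0$, for a filtration satisfying the usual conditions. Let $q(T)>0$ be deterministic with $q(T)\to0$ as $T\to\infty$. Suppose that $q(T)^2\langle M\rangle_T\to\eta^2$ in probability for some random variable $\eta\geq0$. Then
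\[
\big(q(T)M_T,\ q(T)^2\langle M\rangle_T\big)\longrightarrow(\eta Z,\eta^2)\quad\text{in law},
\]
where $Z$ is standard normal and independent of $\eta$.
\end{lemma}

\begin{thebibliography}{99}

\bibitem{AG} C. Amorino and A. Gloter, Contrast function estimation for the drift parameter of ergodic jump diffusion process, \emph{Scand. J. Stat.} \textbf{47} (2020), 279--346.

\bibitem{BBKP} M. Barczy, M. Ben Alaya, A. Kebaier and G. Pap, Asymptotic properties of maximum likelihood estimator for the growth rate for a jump-type CIR process based on continuous time observations, \emph{Stochastic Process. Appl.} \textbf{128} (2018), 1135--1164.

\bibitem{BDW} I. G. Becheri, F. C. Drost and B. J. M. Werker, Asymptotic inference for jump diffusions with state-dependent intensity, \emph{Scand. J. Stat.} \textbf{43} (2016), 520--542.

\bibitem{BKPT} M. Ben Alaya, A. Kebaier, G. Pap and N. K. Tran, Local asymptotic properties for the growth rate of a jump-type CIR process, arXiv:1903.00358 (numbering of the revised version).

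\bibitem{BKT} M. Ben Alaya, A. Kebaier and N. K. Tran, Local asymptotic properties for Cox-Ingersoll-Ross process with discrete observations, \emph{Scand. J. Stat.} \textbf{47} (2020), 1401--1464.

\bibitem{D} R. B. Davies, Asymptotic inference when the amount of information is random, in \emph{Proceedings of the Berkeley Conference in Honor of Jerzy Neyman and Jack Kiefer}, Vol. II, Wadsworth, 1985.

\bibitem{GLM} A. Gloter, D. Loukianova and H. Mai, Jump filtering and efficient drift estimation for L\'evy-driven SDEs, \emph{Ann. Statist.} \textbf{46} (2018), 1445--1480.

\bibitem{G01} E. Gobet, Local asymptotic mixed normality property for elliptic diffusion: a Malliavin calculus approach, \emph{Bernoulli} \textbf{7} (2001), 899--912.

\bibitem{G02} E. Gobet, LAN property for ergodic diffusions with discrete observations, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{38} (2002), 711--737.

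\bibitem{GGA} R. B. Grosse, Z. Ghahramani and R. P. Adams, Sandwiching the marginal likelihood using bidirectional Monte Carlo, arXiv:1511.02543.

\bibitem{KNT} A. Kohatsu-Higa, E. Nualart and N. K. Tran, LAN property for an ergodic diffusion with jumps, \emph{Statistics} \textbf{51} (2017), 419--454.

\bibitem{LY88} L. Le Cam and G. L. Yang, On the preservation of local asymptotic normality under information loss, \emph{Ann. Statist.} \textbf{16} (1988), 483--520.

\bibitem{LY00} L. Le Cam and G. L. Yang, \emph{Asymptotics in Statistics: Some Basic Concepts}, 2nd ed., Springer, 2000.

\bibitem{M} H. Mai, Efficient maximum likelihood estimation for L\'evy-driven Ornstein-Uhlenbeck processes, \emph{Bernoulli} \textbf{20} (2014), 919--957.

\bibitem{N} B. Ning, Local asymptotic normality for Cox-Ingersoll-Ross drift parameters under high-frequency sampling and the strict Feller condition, arXiv:2611.19479.

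\bibitem{NS} B. Ning and Y. Shimizu, Local asymptotic normality for CKLS drift parameters under high-frequency sampling, arXiv:2612.12611.

\bibitem{OU} T. Ogihara and Y. Uehara, Local asymptotic mixed normality via transition density approximation and an application to ergodic jump-diffusion processes, arXiv:2105.00284.

\bibitem{Z} H. van Zanten, A multivariate central limit theorem for continuous local martingales, \emph{Statist. Probab. Lett.} \textbf{50} (2000), 229--235.

\end{thebibliography}

\end{document}
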